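\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\TFf}{\mathrm{TF}_{\mathrm{full}}}
\newcommand{\Clr}{C^*_{\lambda \cdot \rho}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\rd}{\, \mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\newcommand{\III}{{\rm III}}

\begin{document}

\title[Countability of full tensor factors]{A short proof of the countability\\ of full tensor factors}
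\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isono and Marrakchi proved that a factor with separable predual, of any type, has only countably many full tensor factors up to stable unitary conjugacy. We give a short proof which starts from the definition of fullness and quotes only textbook results. Intertwining theory is replaced by the observation that two tensor factors are stably unitarily conjugate once the left action of one and the right action of the other generate a type $\I$ factor. The spectral gap theorem that we need is proved in full, with its type $\III$ step reduced to Plancherel's formula.
\end{abstract}

\maketitle

\section{Introduction}

In how many ways can a factor $M$ be written as a tensor product? Following \cite{IM19}, let $\TF(M)$ be the set of \emph{tensor factors} of $M$, the subfactors $P$ for which $M=P \ovt P^c$ with $P^c=P' \cap M$, and let $\TFf(M)$ consist of those which are full. Decompositions are counted up to \emph{stable unitary conjugacy}: with $F_1=F_2=\B(\ell^2)$, we write $P \sim Q$ when some unitary of $M \ovt F_1 \ovt F_2$ conjugates $P \ovt F_1$ onto $Q \ovt F_1$.

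For particular factors, such as tensor products of free group factors, the decompositions can be classified \cite{OP03}. Fullness alone already has strong consequences. For example, it forces the uniqueness of McDuff decompositions, by \cite{Po06} in type $\II_1$ and by \cite{HMV16} in general. The subject of this paper is the following general theorem of Isono and Marrakchi.

\begin{letterthm}[{\cite[Theorem A]{IM19}}] \label{main}
For every factor $M$ with separable predual, the set $\TFf(M)/{\sim}$ is countable.

Hence the map $([P],[Q]) \mapsto [P \ovt Q]$ from $\Omega \times \Omega_{\mathrm{full}}$ to $\Omega$ has countable fibers, where $\Omega$ is the set of stable isomorphism classes of factors with separable predual and $\Omega_{\mathrm{full}}$ is the subset of classes of full factors.
\end{letterthm}

The proof in \cite{IM19}, which is the only one we know of, rests on two substantial theories. The first is Popa's intertwining-by-bimodules in its extension to type $\III$ algebras \cite{HI15, BH16}, with its consequences for relative commutants and tensor factors \cite{OP03, HI15, HMV16}. The second, used through \cite{BMO19}, is the theorem of Connes \cite{Co75} and Marrakchi \cite{Ma18} that the left and right actions of a full factor generate a $C^*$-algebra containing the compact operators. With these in hand, Isono and Marrakchi show that $\TF(M)$ is a Polish space on which intertwining of a given full tensor factor is an open and closed condition. They then count, first for full $M$ and afterwards in general.

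We give a proof of Theorem \ref{main} which assumes neither theory and never distinguishes between the types of factors. It differs from the original in three places.

\subsubsection*{A type $\I$ criterion.} For $P,Q \in \TF(M)$, the left action of $P$ and the right action of $Q$ on $\rL^2(M)$ generate a factor $R_{P,Q}$. If this factor is of type $\I$, one can write down a unitary implementing $P \sim Q$ (Proposition \ref{type I criterion}). This removes intertwining theory from the proof.

\subsubsection*{Plancherel's formula.} The spectral gap inequality of \cite{HMV16} only controls approximate eigenvectors of the modular operator. To reach the compact operators, Marrakchi \cite{Ma18} develops a theory of strongly invariant states on $\B(H)$ and decomposes them into approximate eigenstates. We keep his idea of reducing to approximate eigenvectors, but apply it to a single vector: we cut the vector by a sliding spectral window and integrate over the position of the window. This gives an explicit operator with a simple isolated eigenvalue (Theorem \ref{rank one}).

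\subsubsection*{One pigeonhole argument.} We attach to each $P \in \TFf(M)$ an open neighborhood $O_P$ in a second countable space, in such a way that $Q \in O_P$ and $P \in O_Q$ together imply $P \sim Q$. Countability follows at once. Completeness, closedness and the intermediate case of a full $M$ play no role.

\bigskip

Several ingredients are borrowed. Lemma \ref{gap} is due to Marrakchi \cite{Ma16}, and we follow his second proof \cite{Ma17}. Lemma \ref{twisted gap} and its proof come from Houdayer, Marrakchi and Verraedt \cite[Theorem 3.2]{HMV16}. Both are proved here so that the whole argument is in view. The use of flips and the weak containment expressed by Lemma \ref{flip rep} come from \cite{IM19}. Locating a copy of $\rL^2(P)$ by means of a rank one projection is the idea of \cite[Proposition 3.2]{BMO19}. Lemma \ref{two splittings} is in the spirit of the theory of split inclusions \cite{DL83}. The overall scheme combines, as in \cite{IM19}, Popa's spectral gap rigidity \cite{Po06} with a separability argument of the kind introduced in \cite{Co80}. The other theorems of \cite{IM19} are not considered here.

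\tableofcontents

\section{Preliminaries}

All von Neumann algebras have separable predual, all representations are unital, and $\ell^2=\ell^2(\mathbf{N})$.

\subsection*{Standard form}
We refer to \cite{Ha75, Ta03}. We write $\lambda(x)\rho(y)\eta=x\eta y$ for the left and right actions of $M$ on $\rL^2(M)$, so that $\rho(y)=J\lambda(y)^*J$ and $\rho(M)=\lambda(M)'$. We put $[x,\eta]=x\eta-\eta x$ and $\eta^*=J\eta$. Thus $(x\eta y)^*=y^*\eta^*x^*$. The $C^*$-algebra generated by $\lambda(M)$ and $\rho(M)$ is denoted by $\Clr(M)$. It acts irreducibly when $M$ is a factor. We use the identifications $\rL^2(qMq)=q\rL^2(M)q$ for a projection $q \in M$, and $\rL^2(M \ovt N)=\rL^2(M) \otimes \rL^2(N)$.

A faithful normal state $\varphi$ is implemented by a cyclic and separating vector $\xi=\xi^*=\varphi^{1/2}$. Its modular operator $\Delta$ and modular group $\sigma$ satisfy
$$ \Delta^{1/2}(x\xi)=\xi x, \qquad \Delta^{\ri t}(x \eta y)=\sigma_t(x)(\Delta^{\ri t}\eta)\sigma_t(y), \qquad \Delta^{\ri t}\xi=\xi.$$

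Let $x=x^* \in M$ and $\eta \in \rL^2(M)$. As in \cite{Co75, CS78}, we use the joint spectral measure $\mu_{x,\eta}$ on $\R^2$ of the commuting operators $\lambda(x)$ and $\rho(x)$ at $\eta$. For locally bounded Borel functions $f$ and $g$,
\begin{equation} \label{joint}
\| f(x)\eta-\eta g(x)\|^2=\int |f(s)-g(t)|^2 \rd \mu_{x,\eta}(s,t).
\end{equation}
In particular, $\|[|x|,\eta]\| \leq \|[x,\eta]\|$.

\subsection*{Full factors}
A factor $P$ is \emph{full} \cite{Co74} if for every bounded net $(x_i)$ in $P$ with $\|x_i\omega-\omega x_i\| \to 0$ for all $\omega \in P_*$, there are scalars $c_i$ such that $x_i-c_i \to 0$ strongly. For a projection $p$ and $\omega=\langle \, \cdot \, \eta,\eta \rangle$, we have $\|p\omega-\omega p\| \leq 2\|\eta\| \, \|[p,\eta]\|$. So if $P$ is full and $(p_n)$ is a sequence of projections with $\|[p_n,\eta]\| \to 0$ for all $\eta \in \rL^2(P)$, then $\psi(p_n)-\psi(p_n)^2 \to 0$ for every normal state $\psi$. This is all that we use about fullness.

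\subsection*{Tensor products}
We need three classical facts from \cite[Chapters IV and V]{Ta79}.
\begin{itemize}
\item[(T1)] We have $(A \ovt B)'=A' \ovt B'$. A tensor product of two factors is a factor, and it is of type $\I$ only if both are.
\item[(T2)] Two faithful normal representations of a von Neumann algebra on separable Hilbert spaces become unitarily equivalent after tensoring with $\ell^2$.
\item[(T3)] If $F \subset \B(K)$ is a factor and $\omega,\omega'$ are states on $F,F'$, then there is a state $\Psi$ on $\B(K)$, not necessarily normal, with $\Psi(xy)=\omega(x)\omega'(y)$ for $x \in F$ and $y \in F'$.
\end{itemize}
For (T3), recall that multiplication is injective on the algebraic tensor product $F \odot F'$. It therefore induces a $C^*$-norm, which dominates the minimal one. So $\omega \otimes \omega'$ defines a state on $C^*(F,F')$, and this state extends to $\B(K)$.

Two commuting von Neumann algebras $A,B \subset \B(H)$ are \emph{in tensor position} if $x \otimes y \mapsto xy$ extends to an isomorphism $A \ovt B \to A \vee B$. This property passes to von Neumann subalgebras of $A$ and $B$.

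\section{Tensor factors and type I factors}

In this section and the next, $M$ is an arbitrary factor and $H=\rL^2(M)$. For $P,Q \in \TF(M)$, put
$$ R_{P,Q}=\lambda(P) \vee \rho(Q) \subset \B(H).$$
This algebra commutes with $\lambda(P^c)$ and $\rho(Q^c)$, and together with them it generates $\B(H)$. Hence it is a factor.

\begin{prop} \label{type I criterion}
If $R_{P,Q}$ is of type $\I$, then $P \sim Q$.
\end{prop}
\begin{proof}
Write $H=X \otimes Y$ with $R_{P,Q}=\B(X) \otimes 1$. Since $\rho(Q) \subset R_{P,Q}$ and $\rho(Q^c) \subset R_{P,Q}'$, the space $X$ is a faithful normal right $Q$-module and $Y$ is a faithful normal right $Q^c$-module. By (T2), there are unitary isomorphisms of right modules
$$ v : X \otimes \ell^2 \to \rL^2(Q) \otimes \ell^2, \qquad w : Y \otimes \ell^2 \to \rL^2(Q^c) \otimes \ell^2.$$
As $X \otimes Y=H=\rL^2(Q) \otimes \rL^2(Q^c)$, we may view $u=v \otimes w$ as a unitary on $H \otimes \ell^2 \otimes \ell^2$. It commutes with $\rho(Q)$ and $\rho(Q^c)$, so it belongs to $\mathcal{M}=\lambda(M) \ovt F_1 \ovt F_2$. Since $R_{Q,Q}=\B(\rL^2(Q)) \otimes 1$, we have
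$$ u(R_{P,Q} \ovt F_1)u^*=R_{Q,Q} \ovt F_1.$$
Intersect both sides with $\mathcal{M}$. The algebra $(R_{P,Q} \ovt F_1) \cap \mathcal{M}$ contains $\lambda(P) \ovt F_1$ and commutes with $\lambda(P^c) \ovt F_2$, so it equals $\lambda(P) \ovt F_1$. The same holds with $Q$ in place of $P$. Thus $u(\lambda(P) \ovt F_1)u^*=\lambda(Q) \ovt F_1$.
\end{proof}

The hypothesis will be checked by means of the next lemma.

\begin{lem} \label{two splittings}
Suppose that $R_{P,Q}$ is in tensor position with $\rho(Q^c)$, and that $R_{Q,P}$ is in tensor position with $\rho(P^c)$. Then $R_{P,Q}$ is of type $\I$.
\end{lem}
\begin{proof}
Put $R=R_{P,Q}$. By the first assumption and (T2), there is a unitary $W : H \otimes H \otimes \ell^2 \to H \otimes \ell^2$ such that
$$ W(x \otimes y \otimes 1)W^*=xy \otimes 1 \quad \text{for all } x \in R, \; y \in \rho(Q^c).$$
The commutant of $R \vee \rho(Q^c)=\lambda(P) \vee \rho(M)$ is $\lambda(P^c)$. Therefore
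$$ W(R \otimes 1 \otimes 1)W^*=R \otimes 1, \qquad W(R' \otimes 1 \otimes 1)W^* \subset \lambda(P^c) \ovt \B(\ell^2).$$
Conjugating the second assumption by $J$, we see that $R$ and $\lambda(P^c)$ are in tensor position. So are $R \otimes 1$ and $\lambda(P^c) \ovt \B(\ell^2)$, and hence so are $R$ and $R'$. Thus $R \ovt R' \cong R \vee R'=\B(H)$, and $R$ is of type $\I$ by (T1).
\end{proof}

\section{Flip representations}

In this section, we give a sufficient condition for $R_{P,Q}$ and $\rho(Q^c)$ to be in tensor position.

For $Q \in \TF(M)$, write $H=\rL^2(Q) \otimes \rL^2(Q^c)$ and let $U_Q$ be the self-adjoint unitary on $H \otimes H$ which exchanges the two copies of $\rL^2(Q^c)$. Then
\begin{equation} \label{flip formula}
U_Q(\rho(b_1b_2) \otimes 1)U_Q=\rho(b_1) \otimes \rho(b_2) \quad \text{for all } b_1 \in Q, \; b_2 \in Q^c.
\end{equation}

\begin{lem} \label{flip rep}
There is a $*$-representation $\pi_Q$ of $\Clr(M)$ on $H \otimes H$ such that, for all $a,b \in M$,
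$$ \pi_Q(\lambda(a))=\lambda(a) \otimes 1, \qquad \pi_Q(\rho(b))=U_Q(\rho(b) \otimes 1)U_Q.$$
\end{lem}
\begin{proof}
By \eqref{flip formula}, the two right-hand sides commute. So they define a representation of $M \odot M\op$ which is normal in each variable. It acts trivially on the second copy of $\rL^2(Q)$, hence is a multiple of a representation on $\rL^2(Q) \otimes \rL^2(Q^c) \otimes \rL^2(Q^c)$. Let $\xi \in \rL^2(Q)$ and $\eta \in \rL^2(Q^c)$ be the vectors of two faithful normal states. Then $\xi \otimes \eta \otimes \eta$ is cyclic, and its state $\theta$ satisfies
$$ \theta(a_1a_2 \otimes (b_1b_2)\op)=\langle a_1 \xi b_1,\xi \rangle \langle a_2\eta,\eta \rangle \langle \eta b_2,\eta \rangle$$
for $a_1,b_1 \in Q$ and $a_2,b_2 \in Q^c$. By uniqueness of the GNS representation, it suffices to find a state $\Psi$ on $\B(H)$ such that
\begin{equation} \label{state}
\Psi(\lambda(a)\rho(b))=\theta(a \otimes b\op) \quad \text{for all } a,b \in M.
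\end{equation}

By (T3), there is a state $\Psi_0$ on $\B(\rL^2(Q^c))$ with $\Psi_0(\lambda(a_2)\rho(b_2))=\langle a_2\eta,\eta \rangle \langle \eta b_2,\eta \rangle$. Let $\Psi=\Psi_0 \circ (\omega_\xi \otimes \id)$, where $\omega_\xi \otimes \id : \B(H) \to \B(\rL^2(Q^c))$ is the slice map given by $\xi$. Then \eqref{state} holds for $a,b \in Q \odot Q^c$. The slice map is normal and sends $\lambda(M)$ into $\lambda(Q^c)$ and $\rho(M)$ into $\rho(Q^c)$. So $\Psi$ is normal on $\lambda(M)$ and on $\rho(M)$. The inequality $|\Psi(yx)| \leq \|y\| \Psi(x^*x)^{1/2}$ now shows that the left-hand side of \eqref{state} is normal in each variable separately. So is the right-hand side, and \eqref{state} follows by density.
\end{proof}

For $P \in \TF(M)$, we regard $\Clr(P)$ as a subalgebra of $\Clr(M)$, acting on the first component of $H=\rL^2(P) \otimes \rL^2(P^c)$.

\begin{lem} \label{one splitting}
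Let $P,Q \in \TF(M)$, and let $e \in \Clr(P)$ be a projection which has rank one on $\rL^2(P)$. If $\pi_Q(e) \neq 0$, then $R_{P,Q}$ and $\rho(Q^c)$ are in tensor position.
\end{lem}
\begin{proof}
Write $\pi=\pi_Q$. Let $\xi \in \rL^2(P)$ be a unit vector in the range of $e$, and let $K \neq 0$ be the range of $\pi(e)$. We have $eTe=\langle T\xi,\xi \rangle e$ for $T \in \Clr(P)$, and $\xi$ is cyclic for $\Clr(P)$. Hence there is an isometry
$$ V : \rL^2(P) \otimes K \to H \otimes H, \qquad V(T\xi \otimes \zeta)=\pi(T)\zeta.$$
Since $\rho(P^c)$ commutes with $e$, the formula $\beta(y)=\pi(y)|_K$ defines a normal representation of $\rho(P^c)$. It is faithful because $P^c$ is a factor. For $T \in \Clr(P)$ and $y \in \rho(P^c)$, we have
\begin{equation} \label{intertwine}
\pi(Ty)V=V(T \otimes \beta(y)).
\end{equation}

As $\pi$ is normal on $\rho(M)$, the operators $\pi(Ty)$ generate the von Neumann algebra $\pi(\lambda(P)) \vee \pi(\rho(M))$. By \eqref{flip formula}, this algebra is $R_{P,Q} \ovt \rho(Q^c)$. By \eqref{intertwine}, the map $S \mapsto V^*SV$ is a normal $*$-homomorphism from it to $\B(\rL^2(P)) \ovt \beta(\rho(P^c))$. Composing with $\id \otimes \beta^{-1}$, we obtain a normal $*$-homomorphism
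$$ \Phi : R_{P,Q} \ovt \rho(Q^c) \to \B(H), \qquad \Phi(\pi(Ty))=Ty.$$
Thus $\Phi \circ \pi$ is the identity on $\lambda(P)$ and, by normality, on all of $\rho(M)$. In view of \eqref{flip formula}, this gives $\Phi(x \otimes y)=xy$ for $x \in R_{P,Q}$ and $y \in \rho(Q^c)$. Finally, $\Phi$ is injective because its domain is a factor.
\end{proof}

\section{Spectral gap for full factors}

In this section, we construct the projection required by Lemma \ref{one splitting}.

\begin{thm}[\cite{Co75, Ma18}] \label{rank one}
If $P$ is a full factor, then $\Clr(P)$ contains a rank one projection.
\end{thm}

We begin with a spectral gap inequality in a corner of $P$.

\begin{lem}[\cite{Ma16, Ma17}] \label{gap}
Let $P$ be a full factor. There exist a nonzero corner $N=qPq$, a faithful normal state $\varphi$ on $N$ with vector $\xi=\varphi^{1/2}$, self-adjoint vectors $\xi_1,\dots,\xi_n \in \rL^2(N)$ and $\kappa>0$ such that, for all $x \in N$:
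\begin{itemize}
\item[$(\rm i)$] $\sum_k \|x\xi_k\|^2 \leq \|x\xi\|^2$;
\item[$(\rm ii)$] $\|(x-\varphi(x))\xi\|^2 \leq \kappa \sum_k \|[x,\xi_k]\|^2$.
\end{itemize}
\end{lem}
\begin{proof}
Choose self-adjoint vectors $(\eta_k)_{k \geq 1}$ with dense span in $\rL^2(P)$ and $\sum_k \|\eta_k\|^2=1$. Then $\psi=\sum_k \langle \, \cdot \, \eta_k,\eta_k \rangle$ is a faithful normal state. By fullness, there are $n \geq 1$ and $\delta>0$ such that every projection $p \in P$ satisfies
\begin{equation} \label{fullness}
\cE_0(p):=\sum_{k=1}^n \|[p,\eta_k]\|^2 \leq \delta \quad \Longrightarrow \quad \psi(p) \notin [\tfrac14,\tfrac34].
\end{equation}
The set of projections $p$ with $\psi(p) \leq \frac14$ and $\cE_0(p) \leq \delta \psi(p)$ contains $0$ and is closed under increasing limits. Let $p_0$ be a maximal element. Put
$$ q=1-p_0, \qquad N=qPq, \qquad \varphi=\psi(q)^{-1}\psi|_N, \qquad \xi_k=q\eta_kq,$$
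and $\cE(x)=\sum_{k=1}^n \|[x,\xi_k]\|^2$ for $x \in N$. Item $(\rm i)$ holds because $\psi|_N \leq \varphi$.

For any projection $p$ and self-adjoint vector $\eta$, we have $\|[p,\eta]\|^2=2\|p\eta(1-p)\|^2$. For $p \leq q$, this gives
$$ \cE_0(p_0+p)=2\sum_{k=1}^n \left( \|p_0\eta_k(q-p)\|^2+\|p\eta_k(q-p)\|^2 \right) \leq \cE_0(p_0)+\cE(p).$$
Suppose that $\psi(p) \leq \frac12$ and $\cE(p)<\delta\psi(p)$. Then $p \neq 0$, $\cE_0(p_0+p) \leq \delta\psi(p_0+p)$ and $\psi(p_0+p) \leq \frac34$. By \eqref{fullness}, we get $\psi(p_0+p)<\frac14$, which contradicts maximality. So, with $c=(\delta\psi(q))^{-1}$,
\begin{equation} \label{cheeger}
\varphi(p) \leq c \, \cE(p) \quad \text{for every projection } p \in N \text{ with } \varphi(p) \leq \tfrac12.
\end{equation}

We deduce $(\rm ii)$ as in the usual proof of Cheeger's inequality. Let $x \in N$ be self-adjoint. After subtracting a scalar, we may assume that $0$ is a median of $x$ with respect to $\varphi$. Let $\chi_r$ be the indicator function of $\{s : s|s|>r\}$ if $r>0$, and of $\{s : s|s|<r\}$ if $r<0$. Then $\varphi(\chi_r(x)) \leq \frac12$, and
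$$ \int_\R \chi_r(s) \rd r=s^2, \qquad \int_\R |\chi_r(s)-\chi_r(t)|^2 \rd r=\big| s|s|-t|t| \big| \leq |s-t|(|s|+|t|).$$
Put $\mu=\sum_{k=1}^n \mu_{x,\xi_k}$. By \eqref{joint} and $(\rm i)$, we have $\int s^2 \rd\mu=\int t^2 \rd\mu \leq \|x\xi\|^2$. Apply \eqref{cheeger} to $\chi_r(x)$, integrate over $r$, and use the Cauchy--Schwarz inequality:
$$ \|x\xi\|^2 \leq c \int |s-t|(|s|+|t|) \rd\mu \leq 2c \, \cE(x)^{1/2}\|x\xi\|.$$
Thus $\|(x-\varphi(x))\xi\| \leq 2c\,\cE(x)^{1/2}$ for self-adjoint $x$. Since $\cE(x^*)=\cE(x)$ for all $x \in N$, taking real and imaginary parts gives $(\rm ii)$ with $\kappa=16c^2$.
\end{proof}

We keep this notation and put $\xi_0=\xi$. The inequality survives when the commutators are twisted by an arbitrary positive scalar.

\begin{lem}[\cite{HMV16}] \label{twisted gap}
There is $\kappa'>0$ such that, for all $x \in N$ and all $r>0$,
$$ \|(x-\varphi(x))\xi\| \leq \kappa' \max_{0 \leq k \leq n} \|x\xi_k-r\xi_kx\|.$$
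\end{lem}
\begin{proof}
Let $\varepsilon$ be the maximum on the right. We write $\approx$ for equality up to an error of norm $O(\varepsilon)$, with a constant independent of $x$ and $r$. In $\mathrm{M}_2(N)$ and its standard form, consider
$$ X=\begin{pmatrix} 0 & x^* \\ x & 0 \end{pmatrix}, \qquad \Xi=\begin{pmatrix} \xi_k & 0 \\ 0 & r\xi_k \end{pmatrix}.$$
The inequality $\|[|X|,\Xi]\|^2 \leq \|[X,\Xi]\|^2$ reads
$$ \|[|x|,\xi_k]\|^2+\|[r|x^*|,\xi_k]\|^2 \leq 2\|x\xi_k-r\xi_kx\|^2 \leq 2\varepsilon^2.$$
By Lemma \ref{gap}$(\rm ii)$, there are $c,c' \geq 0$ with $|x|\xi \approx c\xi$ and $r|x^*|\xi \approx c'\xi$. Taking norms, we get $c \approx \|x\xi\| \approx \|r\xi x\| \approx c'$. By Lemma \ref{gap}$(\rm i)$, it follows that $|x|\xi_k \approx c\xi_k$ and $r|x^*|\xi_k \approx c\xi_k$ for all $k$. Applying $J$ to the latter gives $r\xi_k|x^*| \approx c\xi_k$.

Let $x=v|x|=|x^*|v$ be the polar decomposition. Then
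$$ cv\xi_k \approx x\xi_k \approx r\xi_kx \approx c\xi_kv \quad \text{for } 0 \leq k \leq n.$$
Lemma \ref{gap}$(\rm ii)$, applied to $cv$, yields $x\xi \approx cv\xi \approx \varphi(cv)\xi$. This proves the lemma, because $\|(x-\varphi(x))\xi\|$ is the distance from $x\xi$ to $\C\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank one}]
Since $\Clr(N)$ is the corner of $\Clr(P)$ cut out by $\lambda(q)\rho(q)$, it suffices to find a rank one projection in $\Clr(N)$. Let $e_\xi$ be the projection onto $\C\xi$ and let $\Delta$ be the modular operator of $\varphi$. For $a \in N$, put $D(a)=\lambda(a)-\rho(a^*)$.

By Lemma \ref{gap}$(\rm i)$, the map $x\xi \mapsto x\xi_k$ extends to a contraction in $\lambda(N)'=\rho(N)$. So $\xi_k=\xi a_k^*$ for a contraction $a_k \in N$, with $a_0=1$. Applying $J$ gives $\xi_k=a_k\xi$, hence $D(a_k)\xi=0$. For $\zeta=x\xi$, we have
$$ x\xi_k-r\xi_kx=\zeta a_k^*-ra_k\Delta^{1/2}\zeta=-D(a_k)\zeta+a_k(1-r\Delta^{1/2})\zeta.$$
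Lemma \ref{twisted gap} therefore provides $C>0$ such that, for all $r>0$ and all $\zeta \in N\xi$ orthogonal to $\xi$,
\begin{equation} \label{local gap}
\|\zeta\|^2 \leq C\sum_k \|D(a_k)\zeta\|^2+C\|(1-r\Delta^{1/2})\zeta\|^2.
\end{equation}

We first remove the last term. Take $f \in C_c^\infty(\R)$ with $\|f\|_2=1$, supported so close to $0$ that $C(1-\exp(s/2))^2 \leq \frac12$ for $s$ in its support. Let $\widehat{f}$ be its unitary Fourier transform. For $\zeta$ as above and $s \in \R$, put
$$ \zeta_s=f(\log\Delta-s)\zeta=\frac{1}{\sqrt{2\pi}}\int_\R \exp(-\ri st)\widehat{f}(t)\Delta^{\ri t}\zeta \rd t.$$
The second expression shows that $\zeta_s$ lies in $N\xi$ and is orthogonal to $\xi$. The first shows that $\int \|\zeta_s\|^2 \rd s=\|\zeta\|^2$, and that $C\|(1-r\Delta^{1/2})\zeta_s\|^2 \leq \frac12\|\zeta_s\|^2$ for $r=\exp(-s/2)$. Apply \eqref{local gap} to $\zeta_s$ with this $r$ and integrate over $s$. By Plancherel's formula,
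$$ \|\zeta\|^2 \leq 2C\sum_k \int_\R \|D(a_k)\zeta_s\|^2 \rd s=2C\sum_k \int_\R |\widehat{f}(t)|^2 \, \|D(a_k)\Delta^{\ri t}\zeta\|^2 \rd t.$$
Let $m$ be the finite measure $2C|\widehat{f}(t)|^2 \rd t$ and put $a_k(t)=\sigma_{-t}(a_k)$. The operators $D(a_k(t))=\Delta^{-\ri t}D(a_k)\Delta^{\ri t}$ are uniformly bounded and vanish on $\xi$. Hence, by density,
\begin{equation} \label{global gap}
\|(1-e_\xi)\zeta\|^2 \leq \sum_k \int_\R \|D(a_k(t))\zeta\|^2 \rd m(t) \quad \text{for all } \zeta \in \rL^2(N).
\end{equation}

It remains to dominate the right-hand side by an element of $\Clr(N)$. Each function $t \mapsto a_k(t)\xi$ is bounded and continuous. So there are step functions $b_k : \R \to N$, taking finitely many values of the form $a_k(t')$, such that the differences $d_k(t)=a_k(t)-b_k(t)$ satisfy $\sum_k \int \|d_k(t)\xi\|^2 \rd m(t)<\frac16$. Define $z=\sum_k \int d_k(t)^*d_k(t) \rd m(t) \in N$, as a weak integral, and
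$$ T=3\Big( \sum_k \int_\R D(b_k(t))^*D(b_k(t)) \rd m(t)+\lambda(z)+\rho(z) \Big).$$
The last integral is a finite sum, so $T \in \Clr(N)$. We have
$$D(a_k(t))=D(b_k(t))+\lambda(d_k(t))-\rho(d_k(t)^*),$$
so \eqref{global gap} implies $T \geq 1-e_\xi$. On the other hand, $D(b_k(t))\xi=0$, so $\langle T\xi,\xi \rangle=6\varphi(z)<1$.

By the second inequality, the spectral subspace of $T$ for $[0,1)$ is nonzero. By the first, it meets $\xi^\perp$ trivially. It is therefore one-dimensional, and $(1-T)_+ \in \Clr(N)$ is a nonzero multiple of a rank one projection.
\end{proof}

\section{Counting full tensor factors}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H=\rL^2(M)$. Give $\TF(M)$ the topology pulled back by $Q \mapsto U_Q$ from the strong topology on the unitary group of $H \otimes H$. Since $H$ is separable, this topology has a countable base $\mathcal{B}$. For every $T \in \Clr(M)$, the map $Q \mapsto \pi_Q(T)$ is strongly continuous. Indeed, this is clear for $T=\lambda(a)\rho(b)$, such operators span a dense subspace, and every $\pi_Q$ is contractive.

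For each $P \in \TFf(M)$, use Theorem \ref{rank one} to choose a rank one projection $e_P \in \Clr(P)$. The set
$$ O_P=\{ Q \in \TF(M) \mid \pi_Q(e_P) \neq 0 \}$$
is open. It contains $P$, since $\pi_P(T)=T \otimes 1$ for $T \in \Clr(P)$ by \eqref{flip formula}. Choose $B_P \in \mathcal{B}$ with $P \in B_P \subset O_P$.

Suppose that $P,Q \in \TFf(M)$ satisfy $B_P=B_Q$. Then $Q \in O_P$ and $P \in O_Q$, so Lemma \ref{one splitting} gives both assumptions of Lemma \ref{two splittings}. Hence $R_{P,Q}$ is of type $\I$, and $P \sim Q$ by Proposition \ref{type I criterion}. As $\mathcal{B}$ is countable, so is $\TFf(M)/{\sim}$.

For the second assertion, fix $[M] \in \Omega$ and write $M^\infty=M \ovt \B(\ell^2)$. If $[P \ovt Q]=[M]$ with $Q$ full, then an isomorphism $P^\infty \ovt Q \cong M^\infty$ realizes $Q$ as an element of $\TFf(M^\infty)$ whose relative commutant is isomorphic to $P^\infty$. For $Q_1,Q_2 \in \TF(M^\infty)$, a unitary which conjugates $Q_1 \ovt F_1$ onto $Q_2 \ovt F_1$ also conjugates $Q_1^c \ovt F_2$ onto $Q_2^c \ovt F_2$. So the pair $([P],[Q])$ is determined by a class in the countable set $\TFf(M^\infty)/{\sim}$.
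\end{proof}

\end{document}
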